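\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\bigO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Phase transitions for hole probabilities of the free Fermi gas\\ at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the leading asymptotics of the logarithm of the probability that a large convex set contains no particle of the free Fermi gas in $\R^d$, uniformly in the temperature. For balls, this proves the scaling law and the phase transition of order $\frac32(d+1)$ recently predicted by Del Vecchio Del Vecchio, Le Doussal, and Schehr \cite{DLS}. It also answers, for all convex bodies, their question about other shapes: a transition always occurs when the inradius equals the thermal length, but its order depends on the shape, and there can be further transitions. For smooth convex holes, we also describe the high temperature phase for general anisotropic dispersion relations.
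\end{abstract}

\section{Introduction}

At temperature $T>0$ and chemical potential $\mu$, the positions of non-interacting fermions in $\R^d$ with dispersion relation $E$ form the determinantal point process with kernel
\begin{equation}\label{kernel}
K(x,x')=\frac1{(2\pi)^d}\int_{\R^d}\frac{e^{ik\cdot(x-x')}}{1+e^{(E(k)-\mu)/T}}\dd k .
\end{equation}
Unless stated otherwise, $E(k)=|k|^2/2$ and $\mu=k_F^2/2$ with $k_F>0$. For $d=1$, this is the finite temperature sine kernel. The probability that a compact set $\Omega$ contains no particle is the Fredholm determinant
\begin{equation}\label{hole}
P(\Omega;T)=\det\big(\mathbf I-\mathcal K|_{\Omega}\big),
\end{equation}
where $\mathcal K|_\Omega$ is the operator on $L^2(\Omega)$ with kernel $K$, see e.g.\ \cite{Sosh}. We are interested in $P(R\Omega;T)$ for large $R$, where $T$ may depend on $R$.

For fixed $T$, $\log P(R\Omega;T)$ is of order $R^d$ and is described by multidimensional Szeg\H o theorems \cite{Widom,Rocc}. At $T=0$, the order $R^{d+1}$ was predicted in \cite{TSZ}, and the coefficient was computed for balls in \cite{GLS}. The two behaviors meet when $R$ is comparable to the thermal length $k_F/(\pi T)$. The symbol of $\mathbf I-\mathcal K$ is then exponentially small in $R$ inside the Fermi sea. The two-parameter trace formulas of \cite{Sob} concern continuous functions of $\mathcal K|_{R\Omega}$, and do not cover the determinant.

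For $d=1$, Xu \cite{Xu} analyzed this regime using Riemann--Hilbert methods and found a third order phase transition. For the unit ball $B$ in any dimension, Del Vecchio Del Vecchio, Le Doussal, and Schehr \cite{DLS} predicted that
\begin{equation}\label{prediction}
\log P(RB;T)\sim-(k_FR)^{d+1}\Phi_d(u),\qquad u=\frac{2RT}{k_F},
\end{equation}
where $\Phi_d$ is a polynomial in $1/u$ for $u>2/\pi$ and has a singularity of order $\frac32(d+1)$ at $u=2/\pi$. Their derivation separates the angular variables and applies a non-rigorous Coulomb gas approximation in each sector. They asked what happens for other shapes, and to what extent the scaling function is universal. For $d\geq2$, we are not aware of a proof of \eqref{prediction}, or of a prediction for any other shape.

\medskip
By a convex body we mean a compact convex set $\Omega\subset\R^d$ with non-empty interior. We write $|\Omega|$ for its volume, $r$ for its inradius, $h_\Omega(y)=\max_{x\in\Omega}x\cdot y$ for its support function, and
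\[
\Omega_t=\{x\in\R^d:\ x\cdot\nu\le h_\Omega(\nu)-t\ \text{ for all }|\nu|=1\},\qquad t\in\R .
\]
For $t\ge0$, this is the set of points of $\Omega$ at distance at least $t$ from the boundary. Let $c_d=\omega_{d+1}/(2\pi)^d$, where $\omega_n$ is the volume of the unit ball in $\R^n$. The function
\begin{equation}\label{tau}
\tau_T(\alpha)=\frac1{\pi T}\int_0^\infty\frac{\dd q}{1+e^{(\alpha^2+q^2-k_F^2)/(2T)}},\qquad\alpha\ge0,
\end{equation}
decreases strictly to $0$. We denote its inverse by $a_T$, and set $a_T(t)=0$ for $t>\tau_T(0)$.

\begin{theorem}\label{thm:uniform}
Let $d\ge1$, let $\Omega\subset\R^d$ be a convex body, and let $0<\varepsilon\le\frac12$. As $k_FR\to\infty$, we have
\begin{equation}\label{uniform}
\log P(R\Omega;T)=-c_d\Big(1+\bigO\big((k_FR)^{-1+\varepsilon}\big)\Big)\int_0^\infty a_T(t)^{d+1}\,|(R\Omega)_t|\dd t ,
\end{equation}
uniformly in $T\in(0,\infty)$. The implied constant depends only on $\Omega$ and $\varepsilon$.
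\end{theorem}

In the crossover regime, this leads to an explicit scaling function, and we can locate all its singularities.

\begin{theorem}\label{thm:transition}
Let $\Omega\subset\R^d$ be a convex body. If $k_FR\to\infty$ and $2RT/k_F\to u\in(0,\infty)$, then
\begin{equation}\label{Phi}
-\frac{\log P(R\Omega;T)}{(k_FR)^{d+1}}\longrightarrow\Phi_\Omega(u):=c_d\int_0^\infty\Big(1-\frac{\pi^2u^2t^2}{4}\Big)_+^{\frac{d+1}2}|\Omega_t|\dd t .
\end{equation}
Moreover, the following holds for $u_0>0$ and $t_0=\frac2{\pi u_0}$.
\begin{itemize}
\item[(a)] $\Phi_\Omega$ is $C^\infty$ near $u_0$ if and only if $t\mapsto|\Omega_t|$ is $C^\infty$ near $t_0$. With $u_c=\frac{2}{\pi r}$, the function $\Phi_\Omega$ is real analytic on $(0,u_c)$ and is not $C^\infty$ near $u_c$.
\item[(b)] Suppose that $|\Omega_t|=A_1(t)+(t-t_0)_+^jA_2(t)$ near $t_0$, where $j\geq1$, $A_1$ and $A_2$ are analytic, and $A_2(t_0)\ne0$. Then the transition at $u_0$ has order $j+\frac{d+3}2$, in the sense that
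\[
\Phi_\Omega(u)=B_1(u)+(u_0-u)_+^{\,j+\frac{d+3}{2}}B_2(u)
\]
near $u_0$, where $B_1$ and $B_2$ are analytic and $B_2(u_0)\neq0$.
\end{itemize}
\end{theorem}

For the ball, we have $|B_t|=\omega_d(1-t)_+^d$ and $c_d\omega_d=2/(d+1)!$, so that \eqref{prediction} holds with
\[
\Phi_d(u)=\frac2{(d+1)!}\int_0^1(1-t)^d\Big(1-\frac{\pi^2u^2t^2}4\Big)_+^{\frac{d+1}2}\dd t .
\]
This is a polynomial in $1/u$ for $u>2/\pi$. Part (b) applies with $j=d$ and gives the predicted order $\frac32(d+1)$. For $d=1,2,3$, the integral reproduces the closed formulas of \cite{DLS}. For instance,
\[
\Phi_3(u)=\begin{cases}\dfrac1{48}-\dfrac{\pi^2u^2}{1440}+\dfrac{\pi^4u^4}{53760},&u\le2/\pi,\\[2ex]
\dfrac4{45\pi u}-\dfrac1{6\pi^2u^2}+\dfrac{16}{105\pi^3u^3}-\dfrac1{18\pi^4u^4},&u\ge2/\pi.\end{cases}
\]
The value $\Phi_d(0+)=\frac{2}{(d+1)^2d!}$ is the constant found in \cite{GLS}.

Cubes and simplices also have a single transition of order $\frac32(d+1)$, since for them $|\Omega_t|=|\Omega|(1-t/r)_+^d$. For a rectangular box, $j$ is the multiplicity of the shortest side length. In the plane, the order is therefore $9/2$ for a square and $7/2$ for every other rectangle. A convex polygon has an additional transition of order $9/2$ for each $t_0<r$ at which a side of $\Omega_t$ disappears, because the second derivative of $|\Omega_t|$ jumps there.

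\begin{remark}
It is also conjectured in \cite{DLS} that a critical window of width $(k_FR)^{-2/3}$ is described by an analogue of the Tracy--Widom distribution. That statement is finer than \eqref{uniform}, and we do not prove it.
\end{remark}

Both theorems follow from a non-asymptotic estimate for a larger class of determinants. We call a function $V:\R^d\to[0,\infty)$ a \emph{weight} if it is bounded, continuous and integrable, and we set
\begin{equation}\label{J}
J_\Omega(V)=-\log\det\big(\mathbf I-\mathcal K_V|_\Omega\big),\qquad K_V(x,x')=\frac1{(2\pi)^d}\int_{\R^d}e^{ik\cdot(x-x')}\big(1-e^{-V(k)}\big)\dd k .
\end{equation}
After rescaling, \eqref{hole} becomes
\begin{equation}\label{PJ}
-\log P(R\Omega;T)=J_\Omega\big(V^T(\cdot/R)\big),\qquad V^T(k)=\log\big(1+e^{(\mu-E(k))/T}\big).
\end{equation}

\begin{theorem}\label{thm:general}
Let $a:(0,\infty)\to[0,\infty)$ be non-increasing with $\int_0^\infty(a+a^{d+1})\dd t<\infty$, and let
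\begin{equation}\label{mixture}
V(k)=2\int_0^\infty\big(a(t)^2-|k|^2\big)_+^{1/2}\dd t .
\end{equation}
For every convex body $\Omega\subset B$ and every $0<\varepsilon\le\frac12$, we have
\[
\Big|J_\Omega(V)-c_d\int_0^\infty a(t)^{d+1}|\Omega_t|\dd t\Big|\le C\int_0^1(1+a(t))^{d+\varepsilon}\dd t ,
\]
where $C$ depends only on $d$ and $\varepsilon$.
\end{theorem}

Theorem \ref{thm:general} also shows that the scaling function is not universal. For massless fermions, $E(k)=|k|$, it is analytic and there is no transition at all; see Remark \ref{rem:Dirac}.

\medskip
Our last result needs no rotational symmetry. Let $d\ge2$, let $E\in C^2(\R^d)$ satisfy $E(k)\ge c|k|$ for some $c>0$ and all large $|k|$, and put $v=(\mu-E)_+$. Fix $\Lambda\ge0$ such that, for every unit vector $\nu$,
\begin{equation}\label{Xray}
\xi\longmapsto\int_\R v(\xi+s\nu)\dd s+\pi\Lambda|\xi|^2\quad\text{is convex on }\nu^\perp .
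\end{equation}
Such a $\Lambda$ exists, because $v$ has compact support and $v+C|k|^2$ is convex for large $C$. Where $v(k)>0$, define
\begin{align*}
q(k,y)&=\frac1{2\pi}\int_0^\infty\frac{2v(k)-v(k+sy)-v(k-sy)}{s^2}\dd s,\\
\Omega(k;\beta)&=\{x\in\R^d:\ x\cdot y\le h_\Omega(y)-\beta q(k,y)\ \text{ for all }y\in\R^d\}.
\end{align*}

\begin{theorem}\label{thm:aniso}
Let $d$, $E$ and $\Lambda$ be as above, and let $\Omega=\Omega'+r_0B$, with $\Omega'$ compact and convex and $r_0>0$. For every $b>0$ with $b\Lambda<r_0$, we have
\begin{equation}\label{aniso}
\lim_{R\to\infty}\frac1{R^{d+1}}\log P\Big(R\Omega;\frac1{bR}\Big)=-\frac1{(2\pi)^d}\int_0^b\int_{\{v>0\}}v(k)\,|\Omega(k;\beta)|\dd k\dd\beta .
\end{equation}
In this range, the right hand side is a polynomial in $b$ of degree at most $d+1$.
\end{theorem}

\begin{remark}
Every convex body with $C^2$ boundary has the required form for some $r_0>0$. For $E(k)=|k|^2/2$ and $k_F=1$, one can take $\Lambda=1/\pi$. If $\Omega=B$, the condition $b\Lambda<r_0$ is then exactly $u>2/\pi$, so the range of $b$ is in general the whole polynomial phase.
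\end{remark}

The paper is organized as follows. In Section \ref{sec:diff}, we pass to Fourier space, express variations of $J_\Omega$ through the diagonal of a reproducing kernel, and give two tools to estimate this diagonal. In Section \ref{sec:semi}, we add the semicircles in \eqref{mixture} in order of decreasing radius. At each stage, a $g$-function shows that the diagonal is almost constant on the support of the semicircle being added, and this proves Theorem \ref{thm:general}. Theorems \ref{thm:uniform} and \ref{thm:transition} are deduced in Section \ref{sec:Fermi}, and Theorem \ref{thm:aniso} is proved in Section \ref{sec:aniso}.

Several of our tools come from elsewhere. Differentiating a Gram determinant with respect to its weight is standard in random matrix theory and in complex geometry, see e.g.\ \cite{BB}. Our $g$-function is built from the one used for the sine kernel in \cite{DIZ}. The harmonic extension along real lines, and the criterion for its plurisubharmonicity used in Section \ref{sec:aniso}, are taken from Cohen's work on the Beurling--Malliavin theorem \cite{Cohen}. There, following Bourgain, they are also combined with H\"ormander's $\bar\partial$-estimate.

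\section{Differential identity for the Fredholm determinant}\label{sec:diff}

We write points of $\C^d$ as $z=k+iy$, and we set $z\cdot z=\sum z_j^2$ and $\widehat\varphi(z)=\int\varphi(x)e^{-ix\cdot z}\dd x$. Let $\PW(\Omega)=\{\widehat\varphi:\varphi\in L^2(\Omega)\}$. Under the Fourier transform, $\mathbf I-\mathcal K_V|_\Omega$ becomes the operator on $\PW(\Omega)$ with quadratic form
\[
\|F\|_V^2=\int_{\R^d}|F(k)|^2e^{-V(k)}\dd k .
\]
We define the \emph{density}
\begin{equation}\label{rho}
\rho_V(k)=\max\big\{|F(k)|^2e^{-V(k)}:\ F\in\PW(\Omega),\ \|F\|_V=1\big\}.
\end{equation}
It is equal to $e^{-V}\sum_j|F_j|^2$ for any basis $(F_j)$ which is orthonormal for $\|\cdot\|_V$, and it is bounded by $e^{\sup V}|\Omega|/(2\pi)^d$.

\begin{lemma}\label{lem:var}
For any two weights $V$ and $W$,
\begin{equation}\label{var}
\int(1-e^{-W})\rho_V\dd k\le J_\Omega(V+W)-J_\Omega(V)\le\int W\rho_V\dd k .
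\end{equation}
In particular, $J_\Omega$ is non-decreasing. If $\int_{\{W>0\}}\rho_V\dd k\le\frac12$, then $J_\Omega(V+W)\le J_\Omega(V)+\log2$.
\end{lemma}

\begin{proof}
Choose the orthonormal basis $(F_j)$ so that it diagonalizes the trace class form $\|F\|_V^2-\|F\|_{V+W}^2$. The eigenvalues are $m_j=\int(1-e^{-W})|F_j|^2e^{-V}\dd k$, and multiplicativity of the determinant gives
\[
J_\Omega(V+W)-J_\Omega(V)=-\sum_j\log(1-m_j).
\]
We have $m_j\le-\log(1-m_j)\le\int W|F_j|^2e^{-V}\dd k$, where the second inequality is Jensen's. Summing over $j$ gives \eqref{var}. The last statement follows from $\prod(1-m_j)\ge1-\sum m_j$.
\end{proof}

Now let $(V_t)$ be a non-decreasing family of weights with $V_0=0$, such that $t\mapsto\int V_t\dd k$ is absolutely continuous. Suppose that for almost every $t$, the quotients $(V_{t+\eta}-V_t)/\eta$ are uniformly bounded, are supported in a common compact set, and converge pointwise to $\dot V_t$ as $\eta\downarrow0$. By \eqref{var}, $J_\Omega(V_t)$ is absolutely continuous, and
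\begin{equation}\label{diffid}
J_\Omega(V_t)=\int_0^t\int_{\R^d}\dot V_s(k)\,\rho_{V_s}(k)\dd k\dd s .
\end{equation}

To bound the density from above, we extend $V$ to $\C^d$ by
\begin{equation}\label{ext}
\widetilde V(k+iy)=\frac1\pi\int_\R\frac{V(k+sy)}{1+s^2}\dd s .
\end{equation}

\begin{lemma}\label{lem:slice}
For every $F\in\PW(\Omega)$ and $y\in\R^d$,
\begin{equation}\label{slice}
\int_{\R^d}|F(k+iy)|^2e^{-\widetilde V(k+iy)}\dd k\le e^{2h_\Omega(y)}\|F\|_V^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $y=|y|\nu$. For almost every $\xi\in\nu^\perp$, the function $\zeta\mapsto e^{i\zeta h_\Omega(\nu)}F(\xi+\zeta\nu)$ belongs to the Hardy space $H^2$ of the upper half plane. The function $\zeta\mapsto\widetilde V(\xi+\zeta\nu)$ is the Poisson integral of $s\mapsto V(\xi+s\nu)$, so $e^{-\widetilde V(\xi+\zeta\nu)/2}$ is the modulus of a bounded outer function. The product of these two holomorphic functions lies in $H^2$. Its $L^2$ norm on the line $\Im\zeta=|y|$ is therefore at most its norm on $\R$. It remains to square and integrate over $\xi$.
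\end{proof}

To bound the density from below, we construct test functions from a local model.

\begin{lemma}\label{lem:test}
Let $k_0\in\R^d$, $\lambda^{-1}\le\sigma\le1$ with $\lambda\geq 1$, and $S\ge\lambda+|k_0|$. Let $Q$ be a convex body with $|Q|\le C_0$. Suppose that $U$ is continuous and plurisubharmonic on $\C^d$, that $g$ is holomorphic for $|z-k_0|<\lambda$, and that
\begin{itemize}
\item[(a)] $U=V/2$ on $\R^d$, and $U(z)-h_\Omega(y)+\sigma|y|$ is bounded above on $\C^d$,
\item[(b)] $|U(z)-U(z')|\le C_0$ whenever $|z-z'|\le(S+|z|)^{-1}$,
\item[(c)] $\Re g(k_0)=V(k_0)/2$, and $\Re g(z)+h_Q(y)+\sigma|y|\le U(z)+C_0$ for $|z-k_0|<\lambda$.
\end{itemize}
Then, for every $N\geq 1$,
\begin{equation}\label{test}
\rho_V(k_0)^{1/2}\ge\frac{|Q|-\kappa}{I^{1/2}+\kappa},\qquad I=\int_{|k-k_0|<\lambda}|\widehat{1_Q}(k-k_0)|^2e^{2\Re g(k)-V(k)}\dd k ,
\end{equation}
where $\kappa=C_NS^{4d+2}(\sigma\lambda)^{-N}$ and $C_N$ depends only on $N$, $d$ and $C_0$.
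\end{lemma}

\begin{proof}
Fix a smooth $\theta\geq0$ supported in $B$ with $\int\theta=1$, and put $\Theta(z)=\widehat\theta(\sigma(z-k_0))$. Then $\Theta(k_0)=1$, $|\Theta|\le1$ on $\R^d$, and
\[
|\Theta(z)|\le C_N(1+\sigma|z-k_0|)^{-N}e^{\sigma|y|}.
\]
Let $f(z)=e^{g(z)}\,\widehat{1_Q}(z-k_0)\,\Theta(z)$. Let $\chi:\C^d\to[0,1]$ be smooth, equal to $1$ for $|z-k_0|\le\lambda/4$ and to $0$ for $|z-k_0|\ge\lambda/2$, with $|\nabla\chi|\le C$. By (c), we have $|f\,\bar\partial\chi|\le C_N(\sigma\lambda)^{-N}e^U$.

Since $U$ is plurisubharmonic and $f\bar\partial\chi$ is $\bar\partial$-closed, H\"ormander's theorem \cite[Theorem 4.4.2]{H1} provides a solution of $\bar\partial w=f\,\bar\partial\chi$ with
\[
\int_{\C^d}\frac{|w|^2e^{-2U}}{(1+|z-k_0|^2)^2}\le\int_{\C^d}|f\,\bar\partial\chi|^2e^{-2U}\le C_N\lambda^{2d}(\sigma\lambda)^{-2N}.
\]
On a ball $D\subset\C^d$ with center $z$ and radius $\eta$, we have the standard estimate
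\[
|w(z)|\le C\big(\eta^{-d}\|w\|_{L^2(D)}+\eta\sup\nolimits_D|\bar\partial w|\big),
\]
see \cite[Section 15.1]{H2}. Taking $\eta=(S+|z|)^{-1}$ and using (b), we get
\[
|w(z)|\le C_NS^{2d}(\sigma\lambda)^{-N}(1+|z-k_0|)^{d+2}e^{U(z)} .
\]
The function $F=(\chi f-w)\Theta$ is entire. By (a), $F(z)e^{-h_\Omega(y)}$ decays faster than any power of $|z|$, so $F\in\PW(\Omega)$ by the Paley--Wiener theorem. Since $\sigma^{-1}\le S$, both the supremum norm and the $L^2$ norm of $w\Theta e^{-V/2}$ on $\R^d$ are at most $\kappa$. Hence $|F(k_0)|e^{-V(k_0)/2}\ge|Q|-\kappa$ and $\|F\|_V\le I^{1/2}+\kappa$, which proves \eqref{test}.
\end{proof}

\section{Estimates for superpositions of semicircles}\label{sec:semi}

In this section we prove Theorem \ref{thm:general}. Throughout, $\Omega\subset B$, and constants depend only on $d$ and $\varepsilon$, and on $N$ where indicated. In particular, they do not depend on the function $a$.

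We have $\Omega_t=\{\delta\ge t\}$, where
\begin{equation}\label{delta}
\delta(x)=\min_{|\nu|=1}\big(h_\Omega(\nu)-x\cdot\nu\big)\le1-|x| .
\end{equation}
Thus $|\Omega_t|=0$ for $t\ge1$. For $t\ge-1$, the sets $\Omega_t$ are convex subsets of $2B$, so their surface areas are bounded by that of $2B$. As $|\nabla\delta|=1$ almost everywhere, the coarea formula gives
\begin{equation}\label{Lip}
\big||\Omega_s|-|\Omega_t|\big|\le C|s-t|,\qquad s,t\ge-1 .
\end{equation}
We will apply \eqref{diffid} to the family
\[
V_t(k)=2\int_0^t\big(a(s)^2-|k|^2\big)_+^{1/2}\dd s ,
\]
and we write $\rho_t=\rho_{V_t}$. Since $\dot V_t$ vanishes outside the ball $|k|<a(t)$, we need $\rho_t$ only in this ball.

\subsection{Construction of the $g$-function}

Fix $0<t\le2$ with $\alpha:=a(t)>0$. Using the principal branch of the square root, define
\[
\psi(z)=\int_0^t\Re\sqrt{a(s)^2-z\cdot z}\dd s\quad(z\in\C^d),\qquad g(z)=\int_0^t\sqrt{a(s)^2-z\cdot z}\dd s\quad(|k|<\alpha).
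\]
In the tube $|k|<\alpha$ we have $\Re(a(s)^2-z\cdot z)=a(s)^2-|k|^2+|y|^2>0$. Hence $g$ is holomorphic there, and $\Re g=\psi$.

\begin{lemma}\label{lem:g}
The function $\psi$ is plurisubharmonic on $\C^d$ and equals $V_t/2$ on $\R^d$. It satisfies
\begin{equation}\label{psi}
|\psi(z)-\psi(z')|\le2\,|z\cdot z-z'\cdot z'|^{1/2},\qquad\psi(z)\le t|y|+\int_0^ta(s)\dd s .
\end{equation}
Furthermore, $\widetilde V_t\le2\psi$ on $\C^d$, and
\begin{equation}\label{gext}
\widetilde V_t(z)=2\Re g(z)-2t|y|\qquad\text{for }|k|<\alpha .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Re\sqrt w=\big(\frac12(|w|+\Re w)\big)^{1/2}$ is subharmonic on $\C$ and satisfies $|\Re\sqrt w-\Re\sqrt{w'}|\le|w-w'|^{1/2}$. The same formula gives $\Re\sqrt{-z\cdot z}\le|y|$. This proves the statements up to and including \eqref{psi}.

For the remaining ones, let $y\neq0$ and write $z=\xi+\zeta\nu$, with $\nu=y/|y|$, $\xi\in\nu^\perp$ and $\Im\zeta=|y|$. Then $z\cdot z=|\xi|^2+\zeta^2$. If $|\xi|<a(s)$, the function $\sqrt{a(s)^2-|\xi|^2-\zeta^2}+i\zeta$ is bounded and holomorphic in the upper half plane, and its real part for real $\zeta$ is $(a(s)^2-|\xi|^2-\zeta^2)_+^{1/2}$. The extension \eqref{ext} of $(a(s)^2-|k|^2)_+^{1/2}$ is then equal to
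\[
\Re\sqrt{a(s)^2-z\cdot z}-|y| .
\]
If $|\xi|\ge a(s)$, this extension is $0$. In both cases it is at most $\Re\sqrt{a(s)^2-z\cdot z}$, and for $|k|<\alpha$ only the first case occurs. Integrating over $s$ completes the proof.
\end{proof}

Let $F\in\PW(\Omega)$ with $\|F\|_{V_t}=1$, and put $H=Fe^{-g}$. Combining \eqref{slice} and \eqref{gext}, we find
\begin{equation}\label{Hbound}
\int_{|k|<\alpha}|H(k+iy)|^2\dd k\le e^{2(h_\Omega(y)-t|y|)},\qquad y\in\R^d .
\end{equation}
Dividing by $e^g$ has thus moved every supporting hyperplane of $\Omega$ inwards by $t$. We can therefore expect $H$ to behave locally like an element of $\PW(\Omega_t)$.

\subsection{Estimates for the density}

\begin{proposition}\label{prop:density}
Let $0<t\le2$, $|k_0|<\alpha=a(t)$, $\lambda=\alpha-|k_0|$ and $M=(1+\alpha)^\varepsilon$. Then
\begin{equation}\label{density}
\big|(2\pi)^d\rho_t(k_0)-|\Omega_t|\big|\le CM/\lambda .
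\end{equation}
If $t=2$ and $\lambda\ge M$, we also have
\begin{equation}\label{empty}
\rho_2(k_0)\le C(1+\alpha)^{-d-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ attain the maximum in \eqref{rho} at $k_0$, so that $\rho_t(k_0)=|H(k_0)|^2$.

\emph{Step 1: the case $\lambda<M$.} It suffices to prove that $\rho_t(k_0)\le C(1+\lambda^{-1})$. After a rotation, $k_0=(|k_0|,0,\dots,0)$. Put $\eta=\frac14\min(1,\lambda)$, and let $D$ be the polydisc with center $k_0$ and radii $\eta,1,\dots,1$. It has volume $\pi^d\eta^2$. The imaginary parts of its points satisfy $|y|\le\sqrt d$ and fill a set of measure $2^d\eta$.

If $\alpha\lambda\ge2d$, then on $D$ we have
\[
|k|^2\le(\alpha-\tfrac34\lambda)^2+d-1\le\alpha^2-\tfrac34\alpha\lambda+d-1<\alpha^2 .
\]
Hence $H$ is holomorphic on $D$, and integrating \eqref{Hbound} over $y$ gives $\int_D|H|^2\le C\eta$.

If $\alpha\lambda<2d$, then on $D$ we have $\big|z\cdot z-|k_0|^2\big|\le\frac12\alpha\lambda+d\le2d$. Lemma \ref{lem:g} gives $\widetilde V_t\le2\psi\le V_t(k_0)+C$ on $D$, and integrating \eqref{slice} over $y$ gives $e^{-V_t(k_0)}\int_D|F|^2\le C\eta$.

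In both cases, the mean value inequality on $D$ yields $\rho_t(k_0)\le C/\eta$.

\emph{Step 2: upper bound for $\lambda\ge M$.} Put $\sigma=M/\lambda\le1$. Let $\chi(k)=\chi_0((k-k_0)/\lambda)$, where $\chi_0:\R^d\to[0,1]$ is a fixed smooth function supported in $\frac12B$ with $\chi_0(0)=1$. Define
\[
\varphi(x)=\frac1{(2\pi)^d}\int\chi(k)H(k)e^{ik\cdot x}\dd k .
\]
Then $|H(k_0)|\le\|\varphi\|_{L^1}$, and $\|\varphi\|_{L^2}\le(2\pi)^{-d/2}$ by \eqref{Hbound} with $y=0$.

Let $x\notin\Omega_{t-\sigma}$, so that $s:=t-\delta(x)>\sigma$. Let $\nu$ attain the minimum in \eqref{delta}, and set
\[
m(p)=\frac1{(2\pi)^d}\int\chi(k)H(k+ip\nu)e^{i(k+ip\nu)\cdot x}\dd k,\qquad p\ge0 .
\]
By the Cauchy--Riemann equations and integration by parts, each derivative in $p$ amounts to applying $-i\nu\cdot\nabla$ to $\chi$. The Cauchy--Schwarz inequality and \eqref{Hbound} then give
\[
|m^{(N)}(p)|\le C_N\lambda^{\frac d2-N}e^{p(h_\Omega(\nu)-t-x\cdot\nu)}=C_N\lambda^{\frac d2-N}e^{-ps},\qquad N=0,1,2,\dots
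\]
Integrating $N$ times from $p=\infty$, we obtain $|\varphi(x)|=|m(0)|\le C_N\lambda^{d/2}(\lambda s)^{-N}$.

By \eqref{delta}, we have $s\ge|x|-1$, and hence $\lambda s\ge M\max(1,|x|-1)$. For $N>d$, the integral of $|\varphi|$ over the complement of $\Omega_{t-\sigma}$ is therefore at most $C_N\alpha^{d/2}M^{-N}$. We take $N$ large in terms of $d$ and $\varepsilon$, and use the Cauchy--Schwarz inequality on $\Omega_{t-\sigma}$. This gives
\begin{equation}\label{upper}
\rho_t(k_0)^{1/2}\le(2\pi)^{-d/2}|\Omega_{t-\sigma}|^{1/2}+C(1+\alpha)^{-d-1}.
\end{equation}
For $t=2$ the first term vanishes, which proves \eqref{empty}. In general, \eqref{upper}, \eqref{Lip} and $(1+\alpha)^{-1}\le\sigma$ imply that $(2\pi)^d\rho_t(k_0)\le|\Omega_t|+C\sigma$.

\emph{Step 3: lower bound for $\lambda\ge M$.} With the same $\sigma$, let $Q=\Omega_{t+2\sigma}$. By \eqref{Lip}, it suffices to show that $(2\pi)^d\rho_t(k_0)\ge|Q|-C\sigma$, and we may assume that $|Q|>0$. We apply Lemma \ref{lem:test} with the $g$-function, $S=\alpha$, and
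\[
U(z)=\psi(z)+h_Q(y)+\sigma|y| .
\]
Condition (a) follows from \eqref{psi} and $h_Q(y)\le h_\Omega(y)-(t+2\sigma)|y|$. Condition (b) follows from \eqref{psi} and $Q\subset B$, and (c) holds because $\Re g=\psi$. Since $2\Re g=V_t$ at real points, we have $I\le(2\pi)^d|Q|$. Since $\sigma\lambda=M$, we can choose $N$ such that $\kappa\le C(1+\alpha)^{-1}\le C\sigma$. Using the inequality $(1-p)_+^2(1+p')^{-2}\ge1-2p-2p'$ for $p,p'\ge0$, we conclude that
\[
(2\pi)^d\rho_t(k_0)\ge\frac{(|Q|-\kappa)_+^2}{(|Q|^{1/2}+\kappa)^2}\ge|Q|-2\kappa-2\kappa|Q|^{1/2}\ge|Q|-C\sigma .\qedhere
\]
\end{proof}

\subsection{Integration of the differential identity}

We have
\[
2\int_{|k|<\alpha}\sqrt{\alpha^2-|k|^2}\dd k=\omega_{d+1}\alpha^{d+1},\qquad\int_{|k|<\alpha}\frac{\sqrt{\alpha^2-|k|^2}}{\alpha-|k|}\dd k=C\alpha^d .
\]
We substitute \eqref{density} into \eqref{diffid}. As $a$ is non-increasing and $|\Omega_t|=0$ for $t\ge1$, this gives
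\begin{equation}\label{J2}
\Big|J_\Omega(V_2)-c_d\int_0^\infty a(t)^{d+1}|\Omega_t|\dd t\Big|\le C\int_0^1(1+a(t))^{d+\varepsilon}\dd t .
\end{equation}
Since $J_\Omega(V)\ge J_\Omega(V_2)$, the lower bound in Theorem \ref{thm:general} follows.

For the upper bound, we must control the remaining weight $W=V-V_2$. It can be arbitrarily large, but it vanishes for $|k|\ge a(2)$. Let $\Delta=C_1(1+a(2))^\varepsilon$ with $C_1\ge2$, and let $V^*$ be the weight \eqref{mixture} associated with
\[
a^*=(a+\Delta)1_{(0,2]} .
\]
Because $\varepsilon\le\frac12$, we have $(1+a^*(2))^\varepsilon\le(1+C_1)^{1/2}(1+a(2))^\varepsilon\le\Delta$. Thus \eqref{empty}, applied to $a^*$, holds at every point where $W>0$, and
\[
\int_{\{W>0\}}\rho_{V^*}\dd k\le Ca(2)^d\big(1+a(2)+\Delta\big)^{-d-1}\le C/C_1 .
\]
We fix $C_1$ such that this is at most $\frac12$. By Lemma \ref{lem:var},
\[
J_\Omega(V)\le J_\Omega(V^*+W)\le J_\Omega(V^*)+\log2 .
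\]
We now apply \eqref{J2} to $a^*$. On $(0,2]$ we have $\Delta\le C_1(1+a)^\varepsilon$, so that $1+a^*\le C(1+a)$ and $(a^*)^{d+1}-a^{d+1}\le C(1+a)^{d+\varepsilon}$. This gives the upper bound and completes the proof of Theorem \ref{thm:general}.

\section{Asymptotics for $P(R\Omega;T)$ and phase transitions}\label{sec:Fermi}

\subsection{Uniform asymptotics}

We first check that $V^T$ has the form \eqref{mixture} with $a=a_T$. Since $a_T(t)>\alpha$ if and only if $t<\tau_T(\alpha)$, Fubini's theorem gives
\begin{equation}\label{Abel}
2\int_0^\infty\big(a_T(t)^2-|k|^2\big)_+^{1/2}\dd t=2\int_0^\infty\tau_T\big(\sqrt{|k|^2+p^2}\big)\dd p=\frac1T\int_0^\infty\frac{s\dd s}{1+e^{(|k|^2+s^2-k_F^2)/(2T)}}=V^T(k),
\end{equation}
where we used \eqref{tau} and polar coordinates in the quadrant $p,q>0$. The rapid decay of $\tau_T$ implies that $a_T+a_T^{d+1}$ is integrable.

After a translation and a fixed dilation, we may assume that $\Omega\subset B$. The weight $V^T(\cdot/R)$ in \eqref{PJ} corresponds to $a(t)=Ra_T(Rt)$, and the main term in Theorem \ref{thm:general} is
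\begin{equation}\label{main}
c_d\int_0^\infty a(t)^{d+1}|\Omega_t|\dd t=c_d\int_0^\infty a_T(t)^{d+1}|(R\Omega)_t|\dd t .
\end{equation}
It remains to compare the error term with \eqref{main}. The set $\Omega_t$ contains the image of $\Omega$ under the homothety with ratio $1-t/r$ about the center of a largest inscribed ball, so that
\begin{equation}\label{inner}
|\Omega_t|\ge(1-t/r)^d|\Omega|,\qquad0\le t\le r .
\end{equation}
As $a$ is non-increasing, \eqref{main} is at least $cA$, where $A=\int_0^1a^{d+1}\dd t$ and $c>0$ depends only on $\Omega$.

Let $k_*=\max(k_F,\sqrt T)$. From \eqref{tau}, we read off that $\tau_T(0)\le Ck_*/T$ and $\tau_T(k_*/2)\ge ck_*/T$, with absolute constants. Put $X=Rk_*\ge k_FR\ge1$ and $L=k_*/(RT)\ge1/X$. Then $a\ge X/2$ on $(0,cL)$, and $a=0$ on $(CL,\infty)$. It follows that
\[
A\ge cX^{d+1}\min(1,L)\ge cX .
\]
Using $a^{d+\varepsilon}\le X^{d+\varepsilon}1_{\{a>0\}}+X^{\varepsilon-1}a^{d+1}$, we obtain
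\[
\int_0^1(1+a)^{d+\varepsilon}\dd t\le C\big(1+X^{d+\varepsilon}\min(1,L)+X^{\varepsilon-1}A\big)\le CX^{\varepsilon-1}A .
\]
This proves Theorem \ref{thm:uniform}.

\subsection{The scaling function and its singularities}

To prove \eqref{Phi}, we may set $k_F=1$ by scaling, so that $T\to0$. Dividing \eqref{main} by $R^{d+1}$ and using Fubini's theorem, we get
\begin{equation}\label{layer}
c_d(d+1)\int_0^\infty\alpha^d\int_0^{\tau_T(\alpha)/R}|\Omega_t|\dd t\dd\alpha .
\end{equation}
As $T\to0$, the function $\pi T\tau_T(\alpha)$ tends to $(1-\alpha^2)_+^{1/2}$, and for $T\le1$ it is bounded by $Ce^{-\alpha^2/2}$. By dominated convergence, \eqref{layer} tends to the same expression with $\tau_T(\alpha)/R$ replaced by $\frac2{\pi u}(1-\alpha^2)_+^{1/2}$. Exchanging the integrals again gives \eqref{Phi}.

Now set $\ell=\frac2{\pi u}$ and $\gamma=\frac{d+1}2$, so that
\begin{equation}\label{fractional}
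\ell^{d+1}\Phi_\Omega(u)=c_d\int_0^\ell(\ell^2-t^2)^\gamma|\Omega_t|\dd t .
\end{equation}
As a function of $\ell^2$, this is a positive multiple of the convolution of $s_+^{-1/2}|\Omega_{\sqrt s}|$ with $s_+^\gamma/\Gamma(\gamma+1)$. This fractional integration is inverted by convolution with the distribution $s_+^{-\gamma-2}/\Gamma(-\gamma-1)$, defined by analytic continuation in $\gamma$. Both kernels are supported in $[0,\infty)$ and are smooth away from $0$, so neither convolution enlarges the singular support. This proves the equivalence in part (a).

For $\ell>r$, the integral in \eqref{fractional} runs over the fixed interval $[0,r]$, and it is analytic in $\ell$. The function $|\Omega_t|$ vanishes for $t\ge r$, but by \eqref{inner} it does not vanish to infinite order at $r$. It is therefore not $C^\infty$ near $r$, and part (a) follows.

For part (b), fix $t_1<t_0$ close to $t_0$, and let $\ell$ be close to $t_0$. The integral in \eqref{fractional} is equal to
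\[
\int_0^{t_1}(\ell^2-t^2)^\gamma|\Omega_t|\dd t+\int_{t_1}^\ell(\ell^2-t^2)^\gamma A_1(t)\dd t+\int_{t_1}^\ell(\ell^2-t^2)^\gamma(t-t_0)_+^jA_2(t)\dd t .
\]
The first term is analytic in $\ell$. So is the second, as the substitution $t=t_1+(\ell-t_1)s$ shows. With $t=t_0+(\ell-t_0)s$, the third term becomes
\[
(\ell-t_0)_+^{j+\gamma+1}\int_0^1s^j(1-s)^\gamma(\ell+t)^\gamma A_2(t)\dd s .
\]
The last integral is analytic in $\ell$ and does not vanish at $\ell=t_0$. Since $\ell-t_0=\frac{2(u_0-u)}{\pi uu_0}$, this completes the proof of Theorem \ref{thm:transition}.

\begin{remark}\label{rem:Dirac}
Let $E(k)=|k|$ and $\mu=1$. The computation \eqref{Abel} shows that $V^T$ still has the form \eqref{mixture}, if we replace \eqref{tau} by the decreasing function
\[
\tau_T(\alpha)=\frac1{\pi T}\int_0^\infty\frac{(\alpha^2+q^2)^{-1/2}\dd q}{1+e^{(\sqrt{\alpha^2+q^2}-1)/T}} .
\]
As $T\to0$, $\pi T\tau_T(\alpha)$ tends to $\operatorname{arccosh}(1/\alpha)1_{\{\alpha<1\}}$ in $L^1(\alpha^d\dd\alpha)$. Theorem \ref{thm:general} and \eqref{layer} then give, as $R\to\infty$ with $2RT\to u\in(0,\infty)$,
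\[
-\frac{\log P(R\Omega;T)}{R^{d+1}}\longrightarrow c_d\int_0^r\frac{|\Omega_t|}{\cosh^{d+1}(\pi ut/2)}\dd t .
\]
This limit is analytic on $(0,\infty)$ for every convex body.
\end{remark}

\section{Asymptotics for general dispersion relations}\label{sec:aniso}

We now prove Theorem \ref{thm:aniso}. In this section, constants may depend on $E$, $\mu$, $\Omega$ and $b$, but not on $R$.

\subsection{Properties of the extension $\widetilde v$}

\begin{lemma}\label{lem:v}
The function $\widetilde v$ is H\"older continuous on $\C^d$ with exponent $\frac12$, and $\frac12\widetilde v(z)+\Lambda|y|$ is plurisubharmonic. For $y\neq0$, we have
\begin{equation}\label{loglip}
|\widetilde v(k+iy)-v(k)|\le C|y|\log\Big(2+\frac1{v(k)+|y|}\Big).
\end{equation}
If $v(k_0)>0$, then as $z=k+iy\to0$,
\begin{equation}\label{Taylor}
\widetilde v(k_0+z)=v(k_0)+\nabla v(k_0)\cdot k-2q(k_0,y)+\bigO(|z|^{3/2}).
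\end{equation}
\end{lemma}

\begin{proof}
The function $v$ is bounded and Lipschitz, hence H\"older continuous with exponent $\frac12$. By \eqref{ext}, the same holds for $\widetilde v$.

To prove plurisubharmonicity, we may assume that $v$ is smooth, since mollification preserves \eqref{Xray} and converges uniformly. Let $y\ne0$ and $w\in\C^d$, and let $w_\perp$ be the component of $w$ orthogonal to $y$. On $v(k+sy)$, the operators $\partial_{z_j}$ and $\partial_{\bar z_l}$ act as $\frac{1-is}2\partial_j$ and $\frac{1+is}2\partial_l$. Therefore
\[
\sum_{j,l}\frac{\partial^2\widetilde v}{\partial z_j\partial\bar z_l}w_j\bar w_l=\frac1{4\pi}\int_\R\sum_{j,l}(\partial_j\partial_lv)(k+sy)\,w_j\bar w_l\dd s\ge-\frac{\Lambda|w_\perp|^2}{2|y|},
\]
by \eqref{Xray}. The Levi form of $|y|$ is $|w_\perp|^2/(4|y|)$, so $\frac12\widetilde v+\Lambda|y|$ is plurisubharmonic on $\C^d\setminus\R^d$.

If $\Re w$ and $\Im w$ are linearly independent, a complex line with direction $w$ meets $\R^d$ in at most one point. Isolated points are removable for continuous subharmonic functions, so our function is subharmonic on each such line. These directions are dense because $d\ge2$, and the sub-mean value inequality extends to all lines by continuity.

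Finally, let $\nu=y/|y|$ and $D(k,s)=2v(k)-v(k+s\nu)-v(k-s\nu)$. Then
\begin{equation}\label{Dformula}
\widetilde v(k+iy)-v(k)=-\frac{|y|}\pi\int_0^\infty\frac{D(k,s)}{s^2+|y|^2}\dd s .
\end{equation}
We always have $|D|\le C\min(s,1)$. We also have $|D|\le Cs^2$ for $s\le cv(k)$, since $v=\mu-E$ on the ball with center $k$ and radius $cv(k)$. This gives \eqref{loglip}.

For $k$ near $k_0$, we have $|D(k,s)|\le Cs^2$ for all $s$, and $|D(k,s)-D(k_0,s)|\le C\min(s^2,|k-k_0|)$, with $C$ depending on $k_0$. Replacing $s^2+|y|^2$ by $s^2$ in \eqref{Dformula} thus causes an error $\bigO(|y|^2)$. Replacing $D(k,s)$ by $D(k_0,s)$ afterwards causes an error $\bigO(|y|\,|k-k_0|^{1/2})$. What remains is $-2q(k_0,y)$, which proves \eqref{Taylor}.
\end{proof}

\subsection{Asymptotics for the density}

For $0\le\beta\le b$, we set $W_\beta(k)=\beta Rv(k/R)$, so that $\widetilde W_\beta(z)=\beta R\,\widetilde v(z/R)$.

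\begin{proposition}\label{prop:aniso}
For $R\ge1$, $0\le\beta\le b$ and $k_0\in\R^d$, we have
\begin{equation}\label{logbound}
\rho_{W_\beta}(Rk_0)\le CL^d,\qquad L=\log\Big(2+\frac1{v(k_0)+R^{-1}}\Big).
\end{equation}
If $v(k_0)>0$, then $h_*(y)=h_\Omega(y)-\beta q(k_0,y)$ is the support function of $\Omega(k_0;\beta)$, and
\begin{equation}\label{limit}
\lim_{R\to\infty}\rho_{W_\beta}(Rk_0)=(2\pi)^{-d}|\Omega(k_0;\beta)| .
\end{equation}
\end{proposition}

\begin{proof}
Let $|z|\le1/L<2$ and $y\ne0$. Since $v$ is Lipschitz, we have $v(k_0+k/R)+|y|/R\ge c|y|\,(v(k_0)+R^{-1})$. By \eqref{loglip},
\[
\widetilde W_\beta(Rk_0+z)-W_\beta(Rk_0)\le C|k|+C|y|\big(L+\log(C/|y|)\big)\le C .
\]
We integrate \eqref{slice} over $|y|\le1/L$, and apply the mean value inequality on the ball with center $Rk_0$ and radius $1/L$. This gives \eqref{logbound}.

Now let $v(k_0)>0$, and define the affine function $g$ by
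\[
g(Rk_0+z)=\tfrac\beta2\big(Rv(k_0)+\nabla v(k_0)\cdot z\big).
\]
By \eqref{Taylor}, we have, uniformly for $|z|\le R^{1/3}$,
\begin{equation}\label{local}
\tfrac12\widetilde W_\beta(Rk_0+z)=\Re g(Rk_0+z)-\beta q(k_0,y)+\bigO\big(R^{-1/2}|z|^{3/2}\big).
\end{equation}
Fix $0<\sigma\le1$ with $b\Lambda+2\sigma<r_0$. Since $h_\Omega(y)=h_{\Omega'}(y)+r_0|y|$, Lemma \ref{lem:v} shows that $h_\Omega(y)-2\sigma|y|+\frac12\widetilde W_\beta$ is plurisubharmonic. We subtract $\Re g$, translate by $Rk_0$, and let $R\to\infty$. By \eqref{local}, the limit $h_*(y)-2\sigma|y|$ is plurisubharmonic. As it depends only on $y$, it is convex. As it is also positively homogeneous, it is the support function of a compact convex set $Q_\sigma$. Consequently, $h_*$ is the support function of $\Omega(k_0;\beta)=Q_\sigma+2\sigma B$, and $|Q_\sigma|\to|\Omega(k_0;\beta)|>0$ as $\sigma\to0$.

For the upper bound in \eqref{limit}, let $F_R$ attain the maximum in \eqref{rho} at $Rk_0$, and put $H_R(z)=(F_Re^{-g})(Rk_0+z)$. Then $\rho_{W_\beta}(Rk_0)=|H_R(0)|^2$. By \eqref{slice} and \eqref{local}, the functions $H_R$ are locally bounded in $L^2(\C^d)$, so they form a normal family. Every limit $H$ is entire and satisfies
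\[
\int_{\R^d}|H(k+iy)|^2\dd k\le e^{2h_*(y)},\qquad y\in\R^d .
\]
By the Paley--Wiener theorem, $H\in\PW(\Omega(k_0;\beta))$, and $\|H\|_{L^2}\le1$. Hence $|H(0)|^2\le(2\pi)^{-d}|\Omega(k_0;\beta)|$.

For the lower bound, we take $\sigma$ small and apply Lemma \ref{lem:test} at the point $Rk_0$, with
\[
Q=Q_\sigma,\qquad\lambda=R^{1/3},\qquad S=(1+|k_0|)R,\qquad U(z)=h_\Omega(y)-\sigma|y|+\tfrac12\widetilde W_\beta(z).
\]
Condition (a) holds because $\widetilde W_\beta$ is bounded. Condition (b) follows from $|\widetilde W_\beta(z)-\widetilde W_\beta(z')|\le CR^{1/2}|z-z'|^{1/2}$, and (c) follows from \eqref{local}, with $C_0$ independent of $R$. For $N$ large enough, $\kappa\to0$ as $R\to\infty$. By \eqref{local} and dominated convergence, $I\to(2\pi)^d|Q_\sigma|$. Thus $\liminf\rho_{W_\beta}(Rk_0)\ge(2\pi)^{-d}|Q_\sigma|$, and we conclude by letting $\sigma\to0$.
\end{proof}

\subsection{Asymptotics for the determinant}

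Let $T=1/(bR)\le1$. Then
\[
0\le V^T(k/R)-W_b(k)=\log\big(1+e^{-|\mu-E(k/R)|/T}\big)\le e^{-|\mu-E(k/R)|},
\]
and the integral of the right hand side is $\bigO(R^d)$. By \eqref{PJ}, \eqref{var} and \eqref{logbound},
\[
-\log P(R\Omega;T)=J_\Omega(W_b)+\bigO\big(R^d\log^dR\big).
\]
The differential identity \eqref{diffid} for the family $(W_\beta)$ reads
\[
J_\Omega(W_b)=R^{d+1}\int_0^b\int_{\{v>0\}}v(k)\,\rho_{W_\beta}(Rk)\dd k\dd\beta .
\]
By \eqref{logbound}, the integrand is at most $Cv\log^d(2+1/v)$, which is bounded. Hence \eqref{aniso} follows from \eqref{limit} and dominated convergence.

Finally, the support function of $\Omega(k;\beta)$ is affine in $\beta$, so that
\[
\Omega(k;\beta)=(1-\beta/b)\,\Omega+(\beta/b)\,\Omega(k;b),\qquad0\le\beta\le b .
\]
By Minkowski's theorem on mixed volumes \cite{Schn}, $|\Omega(k;\beta)|$ is a polynomial in $\beta$ of degree at most $d$. The same then holds for its integral against $v$. This completes the proof of Theorem \ref{thm:aniso}.

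\end{document}
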